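\documentclass[oneside,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\title[Fillings of $(2,n)$ torus links and winding numbers]{Exact Lagrangian Fillings of Legendrian $(2,n)$ torus links and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan proved that the Catalan number of fillings of the Legendrian $(2,n)$ torus link found by Ekholm, Honda, and K\'alm\'an are distinct up to exact Lagrangian isotopy. We give a short proof, the same for all $n$, that uses neither Morse flow trees nor any previously computed cobordism map. We weight each holomorphic disk by its winding numbers around the regions of the link diagram. These numbers are non-negative, and this fact and the chain map equation determine the map induced by a pinch move.
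\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha=dz-y\,dx$ on $\bbR^3$. A link $\Lambda\subset\bbR^3$ is Legendrian if $\alpha$ vanishes on it. An exact Lagrangian filling of $\Lambda$ is an embedded surface in $\big(\bbR_t\times\bbR^3,\ \omega=d(e^t\alpha)\big)$ on which $e^t\alpha$ is exact, and which consists of a compact piece and an end $[T,\infty)\times\Lambda$. An exact Lagrangian isotopy is a smooth path of such fillings of the same link.

From now on $\Lambda$ is the Legendrian $(2,n)$ torus link, $n\geq1$, of maximal Thurston-Bennequin number. Its {\bf diagram}, that is, its projection to the $xy$-plane, is drawn in Figure \ref{fig}. The crossings are the Reeb chords $a_1,a_2$ of degree $1$ and $b_1,\dots,b_n$ of degree $0$. (For even $n$ these degrees fix the choice of Maslov potential.)

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.4]
\foreach \e in {1,-1}{
\begin{scope}[yscale=\e]
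\draw[thick] plot[domain=0.5:3.5,samples=90] (\x,{0.4*sin(180*\x)});
\draw[thick] (0.5,0.4) arc (270:90:0.5) -- (3.5,1.4) to[out=0,in=180] (4.5,0.4)
 arc (-90:90:0.5) to[out=180,in=0] (3.5,0.4);
\end{scope}}
\foreach \i in {1,2,3}{\node at (\i,0.45) {$b_{\i}$};}
\node at (4,1.5) {$a_1$}; \node at (4,-1.5) {$a_2$};
\node at (2,1.02) {$U_1$}; \node at (2,-0.95) {$U_2$};
\node at (4.55,0.9) {$V_1$}; \node at (4.55,-0.9) {$V_2$};
\fill (1.33,0) circle (0.03) node[right] {$p_1$};
\fill (2.33,0) circle (0.03) node[right] {$p_2$};
\end{tikzpicture}
\caption{The diagram of $\Lambda$ for $n=3$. The bounded regions are four lobes $U_1,V_1,U_2,V_2$ and $n-1$ bigons. At every crossing the left and right quadrants are positive and the other two are negative.}
\label{fig}
\end{figure}

A {\bf pinch move} at $b_k$ smooths that crossing so that the regions on its left and right merge. For a permutation $\sigma$ of $\{1,\dots,n\}$, Ekholm, Honda, and K\'alm\'an \cite[Section 8.1]{EHK} build a filling $L_\sigma$ by pinching $b_{\sigma(1)},\dots,b_{\sigma(n)}$ in this order and capping the two resulting unknots with disks. Call two permutations {\bf equivalent} if they are joined by interchanges of adjacent entries of the form
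\begin{equation}\label{relation}
(\dots,i,j,\dots,k,\dots)\sim(\dots,j,i,\dots,k,\dots),\qquad i<k<j.
\end{equation}
Equivalent permutations give isotopic fillings, and there are $C_n=\frac1{n+1}\binom{2n}{n}$ equivalence classes. We give a new proof of the following theorem.

\begin{thm}[{Pan \cite[Theorem 1.1]{Pan}}]\label{main}
Let $n\geq1$. If $L_\sigma$ and $L_\tau$ are exact Lagrangian isotopic, then $\sigma$ and $\tau$ are equivalent. Thus the $C_n$ fillings of \cite{EHK} lie in $C_n$ different exact Lagrangian isotopy classes.
\end{thm}

Pan distinguishes the fillings by the number of terms in $\epsilon_L(b_i)$, where $\epsilon_L$ is the augmentation to $\bbZ_2[H_1(L)]$ induced by $L$. Most of the work lies in computing $\epsilon_L$. It starts from the formula for the map of a pinch move in \cite[Section 6.5]{EHK}, which rests on the correspondence between holomorphic disks and Morse flow trees \cite{Ekh}, \cite[Section 5]{EHK}. Pan refines this formula to homology coefficients, using capping paths and a coefficient ring that changes at each pinch. She then rules out cancellations and deduces the case of even $n$ from that of odd $n$. The later treatments by cluster coordinates and continuants \cite{GSW,Hug} rely on the same pinch formula. Catalan families of fillings have also been distinguished by microlocal sheaf theory \cite{STWZ,TZ}. To reach Theorem \ref{main} that way one needs a comparison with the fillings $L_\sigma$, which was proved by Hughes \cite{Hug}.

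We keep Pan's invariant and replace its computation. A point in a region of the diagram sweeps out a holomorphic plane that misses the cobordism of a pinch move, so the boundary of a holomorphic disk winds non-negatively around it. This leaves only a few unknown coefficients in the cobordism map, and the equation $\Phi\partial a_1=\partial\Phi a_1$ determines them. No disk on a cobordism has to be found. The winding numbers around the bigons are moreover coordinates on $H_1(L_\sigma)$, for every $\sigma$ and every $n$. One coefficient ring therefore serves throughout, and the terms of the augmentation are visibly distinct. We quote only the general foundations listed in Section \ref{disks} and positivity of intersections.

Both devices have precedents. Intersections with holomorphic planes over the regions of a diagram were used by Avdek \cite{Avd} to study contact surgeries, following \cite[Section 7.2]{CGHH}. Casals and Ng \cite[Appendix A]{CN} use the chain map equation to fix the signs in the pinch formula, given the formula mod $2$. Here the two together produce the formula itself. The induction that ends the proof is a variant of \cite[Lemma 3.10]{Pan}.

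\medskip
{\bf Outline.}
Section \ref{prelim} collects what we use from the literature. In Section \ref{results} we compute the augmentations and prove Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

Section \ref{cob} describes the pieces of $L_\sigma$, and Section \ref{disks} states the general facts about holomorphic disks. Numbered references to \cite{EHK} and \cite{Pan} follow the arXiv versions.

\subsection{Saddle cobordisms}\label{cob}

For $I\subset\{1,\dots,n\}$, write $\Lambda_I$ for a link obtained from $\Lambda$ by pinching the $b_j$ with $j\notin I$. Two distinct elements of $I$ are {\bf neighbors} if no element of $I$ lies between them. The diagram $D_I$ of $\Lambda_I$ has crossings $a_1,a_2$ and $b_i$, $i\in I$. Its bounded regions are the four lobes and one bigon for each pair of neighbors.

The {\bf saddle cobordism} $\Sigma$ at $b_k$, $k\in I$, has $\Lambda_I$ at the top and $\Lambda_{I\setminus k}$ at the bottom \cite[Section 6]{EHK}. It comes from a movie that first shortens the chord $b_k$, changing the diagram by a planar isotopy, and then smooths the crossing. A slow movie of fronts $z=f(t,x)$ gives the Lagrangian $\{y=\partial_xf,\ z=f+\partial_tf\}$, whose $t$-slices have the same diagrams as the movie. So $\Sigma$ has the following property.

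\begin{itemize}
\item[$(*)$] There are a disk $B\subset\bbR^2$ around $b_k$, which may be taken arbitrarily small, and an isotopy $\phi_t$ of $\bbR^2$, equal to the identity for $t\gg0$ and constant for $t\ll0$, such that the diagram of the $t$-slice of $\Sigma$ agrees with $\phi_t(D_I)$ outside $\phi_t(B)$.
\end{itemize}

Since $|b_k|=0$, the Maslov potential extends over $\Sigma$ and the other chords keep their degrees. Topologically, $L_\sigma$ is a connected surface made of two disks and $n$ bands, so $H_1(L_\sigma)\cong\bbZ^{n-1}$.

\subsection{Holomorphic disks and DGA maps}\label{disks}

An $\omega$-compatible almost complex structure $J$ is {\bf adjusted} if, for large $|t|$, it is $t$-invariant, preserves $\ker\alpha$ and sends $\partial_t$ to $\partial_z$. The standard structure $J_0$ has these properties everywhere and makes $x+iy$ holomorphic.

A {\bf disk} on an exact Lagrangian cobordism is a $J$-holomorphic disk with boundary on it, with one positive puncture at a chord $c$ of the top link and with negative punctures at chords $c_1,\dots,c_r$ of the bottom link. Its index is $|c|-\sum|c_j|$, and we call it {\bf rigid} if the index is $0$. We work mod $2$ and let chords commute. The cobordism map $\Phi$ is the algebra map that sends $c$ to the sum of the words $c_1\cdots c_r$ over all rigid disks at $c$. The differential $\partial$ of the Chekanov-Eliashberg DGA counts in the same way the index $1$ disks on the cylinder over a link, up to translation. In particular $\partial b_i=0$ by degree.

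\begin{enumerate}
\item[(F1)] An adjusted $J$ becomes regular after an arbitrarily small perturbation near the Reeb chords. Then there are finitely many rigid disks, and the spaces of index $1$ disks are compactified to $1$-manifolds by two-level broken disks. This gives $\Phi\partial=\partial\Phi$ \cite[Lemma 3.7, Corollary 3.9]{EHK}.
\item[(F2)] On a concatenation with long necks, the rigid disks are exactly the gluings of rigid disks on the pieces \cite[Corollary 3.10]{EHK}.
\item[(F3)] For $J_0$, and hence for nearby structures, the disks counted by $\partial$ correspond under projection to Chekanov's immersed polygons in the diagram. These have convex corners, exactly one of which is positive \cite{Che}, \cite[Section 7]{ENS}, \cite{DR}.
\item[(F4)] For a filling $L$, close up the boundaries of the rigid disks at each chord by a fixed path and sum their homology classes. This defines an augmentation $\epsilon_L$ to $\bbZ_2[H_1(L)]$. Under an exact Lagrangian isotopy, with homology classes and paths carried along, $\epsilon_L$ changes by a chain homotopy, that is, by a map of the form $H\circ\partial$ \cite[Theorem 1.3, Section 3]{EHK}.
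\end{enumerate}

\section{Main Results}\label{results}

In Section \ref{aug} we introduce the weights and find the map of a saddle cobordism. In Section \ref{proof} we identify weights with homology classes and recover the class of $\sigma$.

\subsection{Computation of augmentations}\label{aug}

Mark one point in each bounded region of the diagram of $\Lambda$, and let $p_j$ be the one between $b_j$ and $b_{j+1}$. Carry the marked points down through the successive saddle cobordisms by the isotopies in $(*)$, choosing each disk $B$ to miss them. Each lobe of $D_I$ then contains a marked point. The bigon between neighbors $i<j$ contains exactly $p_i,\dots,p_{j-1}$.

Fix a saddle cobordism $\Sigma$ as in Section \ref{cob}. A marked point $p$ moves along $p(t)=\phi_t(p)$ and sweeps out a plane
$$P_p=\{(t,x,y,z)\mid (x,y)=p(t)\}.$$
These planes are disjoint from $\Sigma$ and from each other. They are symplectic, because $\omega(\partial_t+\dot p,\partial_z)=e^t$, and they are $J_0$-complex wherever $p(t)$ is constant. So we can choose a $z$-invariant adjusted $J$, equal to $J_0$ for large $|t|$ and away from the planes, for which all the planes are complex. They remain complex after the perturbation in (F1).

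For a disk $u$ on $\Sigma$, let $m(p)$ be the winding number of $(x,y)-p(t)$ along the boundary of $u$. This is the intersection number of $u$ with $P_p$. For a chord $c$, let $e(c)$ be the number of positive punctures of $u$ at $c$ minus the number of negative ones.

\begin{lem}\label{wind}
The number $m(p)$ is non-negative and depends only on the region $R$ of $D_I$ that contains $p$. We write it as $m(R)$; for the unbounded region it is $0$. If $c\neq b_k$ is a crossing with positive quadrants in $R_1,R_3$ and negative quadrants in $R_2,R_4$, then
\begin{equation}\label{corner}
e(c)=m(R_1)-m(R_2)+m(R_3)-m(R_4).
\end{equation}
\end{lem}

\begin{proof}
Non-negativity is positivity of intersections \cite[Section 2.6]{MS}. The map $(t,x,y,z)\mapsto\phi_t^{-1}(x,y)$ has $P_p$ as its fiber over $p$, and by $(*)$ it takes the boundary of $u$ to a loop $\gamma$ in $D_I\cup B$. So $m(p)$ is the winding number of $\gamma$ around $p$. It is constant on each region, minus $B$, and zero on the unbounded one.

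Across an edge of $D_I$, the winding number jumps by the signed number of times $\gamma$ runs along that edge. Hence $m(R_1)-m(R_2)$ and $m(R_4)-m(R_3)$ count the passages of $\gamma$ along the two halves of one strand through $c$. Their difference is the signed number of times $\gamma$ changes strands at $c$. By $(*)$ this happens only at punctures, in one direction at a positive puncture and in the other at a negative one. A corner covering one positive quadrant fixes the sign.
\end{proof}

Give $u$ the {\bf weight}
$$w(u)=s^{m(V_1)}q_1^{m(p_1)}\cdots q_{n-1}^{m(p_{n-1})}\in\bbZ_2[s,q_1,\dots,q_{n-1}],$$
and do the same for disks on cylinders. From now on $\Phi$ and $\partial$ count disks with their weights and are linear over this ring. Winding numbers are constant in families of disks and add under gluing, so $\Phi\partial=\partial\Phi$ still holds.

Put $q_{ij}=q_{ji}=q_iq_{i+1}\cdots q_{j-1}$ for $i<j$, and $q_{ii}=1$. A polygon in $D_I$ with its positive corner at $a_1$ is either $V_1$, or the union of $U_1$ with a set of bigons no two of which share a corner. By (F3), the differential of $\Lambda_I$ satisfies
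\begin{equation}\label{diff}
\partial a_1=s+K_I,\qquad K_I=\sum_M\ \prod_{\{i,j\}\in M}q_{ij}\prod_{l\in I\setminus\bigcup M}b_l,
\end{equation}
where $M$ runs over all sets of disjoint pairs of neighbors in $I$. For instance, $K_\emptyset=1$ and $K_{\{1,2,3\}}=b_1b_2b_3+q_1b_3+q_2b_1$.

\begin{prop}\label{pinch}
The map of the saddle cobordism at $b_k$ satisfies
$$
\Phi(b_i)=\begin{cases}
1&\text{if } i=k,\\
b_i+q_{ik}&\text{if $i$ is a neighbor of $k$ in $I$},\\
b_i&\text{for all other } i\in I.
\end{cases}
$$
\end{prop}

\begin{proof}
We first find which terms can occur. Let $u$ be a rigid disk on $\Sigma$. Its index is $e(a_1)+e(a_2)=0$. The negative quadrants at $a_r$ lie in the unbounded region, so \eqref{corner} gives $e(a_r)=m(U_r)+m(V_r)\geq0$ for $r=1,2$. Hence $e(a_1)=e(a_2)=0$, and $m$ vanishes on all four lobes. For $j\in I\setminus k$, equation \eqref{corner} now reads
\begin{equation}\label{leftright}
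e(b_j)=m(\text{region left of }b_j)+m(\text{region right of }b_j)\geq0.
\end{equation}
So $u$ has at most one negative puncture, and this can only be at the same crossing as its positive puncture.

Every bigon has a corner other than $b_k$. Therefore $w(u)=1$ if $e(b_j)=0$ for all $j\in I\setminus k$. Otherwise $u$ has its positive puncture at some $b_i$ with $i\neq k$, and no negative puncture. In that case \eqref{leftright} shows that $m=1$ on one bigon at $b_i$, that the other corner of this bigon is $b_k$, and that $m=0$ on every other region. So $i$ is a neighbor of $k$ and $w(u)=q_{ik}$. We conclude that
$$\Phi(a_1)=\lambda a_1,\qquad\Phi(b_k)=\lambda_k,\qquad\Phi(b_i)=\lambda_ib_i+\mu_iq_{ik}\quad(i\in I\setminus k),$$
with constants in $\bbZ_2$, where $\mu_i=0$ unless $i$ is a neighbor of $k$.

To find the constants, use \eqref{diff} to write $\Phi\partial a_1=\partial\Phi a_1$ as
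$$s+\Phi(K_I)=\lambda\,(s+K_{I\setminus k}),$$
and compare the two sides as polynomials in $s,q_1,\dots,q_{n-1}$. The coefficients of $s$ give $\lambda=1$. The constant terms then give $\prod_{i\in I}\lambda_i=1$, so every $\lambda_i$ is $1$. Finally, let $i$ be a neighbor of $k$. On the left, the monomial $q_{ik}$ arises only from $M=\emptyset$ and from $M=\{\{i,k\}\}$, and its coefficient is
$$(\mu_i+1)\prod_{l\in I\setminus\{i,k\}}b_l.$$
On the right it does not occur, since it is not a product of monomials $q_{jl}$ with $j,l\neq k$. Hence $\mu_i=1$.
\end{proof}

After the last pinch, $p_1,\dots,p_{n-1}$ lie in the unbounded region, so their paths can be continued downward to miss the two capping disks. Disks on $L_\sigma$ then have weights in the variables $q_1,\dots,q_{n-1}$. Take long necks between the pieces of $L_\sigma$, and let $F_i$ be the sum of the weights of the rigid disks at $b_i$.

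\begin{defn}
For a permutation $\sigma$, let $\Delta_k$ be the set consisting of $k$ and its neighbors among the indices that are still present when $b_k$ is pinched. Let $N_i(\sigma)$ be the number of $k$ with $i\in\Delta_k$.
\end{defn}

\begin{thm}\label{formula}
For $i=1,\dots,n$ we have $\displaystyle F_i=\sum_{k\,:\,i\in\Delta_k}q_{ik}$, a sum of $N_i(\sigma)$ distinct monomials.
\end{thm}

\begin{proof}
The two unknots have no chord of degree $0$, so the capping disks contribute nothing to a rigid disk at $b_i$. By (F2), $F_i$ is the image of $b_i$ under the composition of the $n$ maps of Proposition \ref{pinch}. The pinch of a current neighbor $k$ adds $q_{ik}$, and the pinch of $b_i$ itself replaces $b_i$ by $1=q_{ii}$. The monomials $q_{i1},\dots,q_{in}$ are distinct by their definition.
\end{proof}

\begin{eg}
The five fillings of the trefoil give the following polynomials.
$$
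\def\arraystretch{1.3}
\begin{array}{c|ccc}
\sigma&F_1&F_2&F_3\\ \hline
(1,2,3)&1&1+q_1&1+q_2\\
(1,3,2)\sim(3,1,2)&1&1+q_1+q_2&1\\
(2,1,3)&1+q_1&1&1+q_2+q_1q_2\\
(2,3,1)&1+q_1+q_1q_2&1&1+q_2\\
(3,2,1)&1+q_1&1+q_2&1
\end{array}
$$
\end{eg}

\begin{rmk}
Setting every $q_j=1$ in Proposition \ref{pinch} recovers the pinch formula of \cite{EHK} for these links. Setting $q_j=(s_js_{j+1})^{-1}$ turns $s_iF_i$ into the formula of \cite[Theorem 3.3]{Pan}.
\end{rmk}

\subsection{Proof of the main theorem}\label{proof}

\begin{prop}\label{invariant}
If $L_\sigma$ and $L_\tau$ are exact Lagrangian isotopic, then $N_i(\sigma)=N_i(\tau)$ for all $i$.
\end{prop}

\begin{proof}
By (F4) and $\partial b_i=0$, the number of terms of $\epsilon_L(b_i)$ is an isotopy invariant of $L$. (A different closing path only multiplies $\epsilon_L(b_i)$ by a group element.) By Theorem \ref{formula}, it suffices to show that two disks $u,u'$ on $L_\sigma$ at $b_i$ have homologous boundaries exactly when they have the same weight.

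The winding numbers of $(x,y)-p_j(t)$, for $j=1,\dots,n-1$, define a homomorphism
$$\ell\colon H_1(L_\sigma)\to\bbZ^{n-1},$$
and $\ell(\partial u-\partial u')$ is the exponent vector of $w(u)/w(u')$. Fix $j$, and let $b_h$ be whichever of $b_j,b_{j+1}$ is pinched later. Then $F_h$ contains both $1$ and $q_j$, so the $j$-th basis vector lies in the image of $\ell$. Thus $\ell$ is onto. Since $H_1(L_\sigma)\cong\bbZ^{n-1}$, it is also injective, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{invariant}, it is enough to show that $\sigma$ and $\tau$ are equivalent if $N_i(\sigma)=N_i(\tau)$ for all $i$. We use induction on $n$, the case $n=1$ being trivial.

Let $k=\sigma(1)$. Then $N_k(\tau)=N_k(\sigma)=1$, so neither $k-1$ nor $k+1$ precedes $k$ in $\tau$. If $l$ precedes $k$ in $\tau$, then one of $k\pm1$ lies strictly between $l$ and $k$ and comes after $k$. So \eqref{relation} lets us move $k$ to the front of $\tau$. An interchange \eqref{relation} changes none of the sets $\Delta_j$, because the two interchanged indices are separated by one that is still present. We may therefore assume that $\tau(1)=k$.

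Now delete $k$ from both permutations. For each of them this lowers $N_i$ by one when $i=k\pm1$ and leaves the other $N_i$, $i\neq k$, unchanged. After renumbering, the induction hypothesis shows that the shortened permutations are equivalent. Hence so are $\sigma$ and $\tau$.
\end{proof}

\end{document}
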